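# A sharp lower bound for the energy function of critical equations on arbitrary closed manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felli, Hebey and Robert proved that on a closed locally conformally flat manifold the least energy of positive solutions of $(\Delta+\alpha/2)^2u=u^{(n+4)/(n-4)}$ tends to infinity with $\alpha$. We prove that on every closed manifold, every nonzero solution, of any sign, has energy at least $c\sqrt\alpha$ for $\alpha\ge1$. This rate is optimal, and it holds for equations of every even order. For $\Delta^2+\alpha\Delta+a$ we prove the bound $c\min\{\sqrt\alpha,a^{n/4}\}$ for all $\alpha,a>0$.

## 1. Introduction

Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $n>2k$, where $k\ge1$ is an integer. Put $\Delta=-\operatorname{div}\nabla$ and $q=2n/(n-2k)$. We consider weak solutions $u\in H^k(M)$ of
$$Pu=|u|^{q-2}u,\qquad P=\sum_{j=0}^k a_j\Delta^j,\tag{1.1}$$
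where the $a_j$ are positive constants and $a_k=1$. Such solutions are of class $C^{2k}$ [M, Proposition 8.3]. Their energy is $E(u)=\int_M|u|^q$. Hebey's *energy function* $E_m(P)$ is the infimum of $E$ over positive solutions.

### Previous results

Felli, Hebey and Robert [FHR] proved that $E_m(\Delta^2+\alpha\Delta+a_\alpha)\to\infty$ as $\alpha\to\infty$ if $M$ is **locally conformally flat** and
$$\text{(A1)}\quad a_\alpha\le\alpha^2/4,\qquad\qquad\text{(A2)}\quad a_\alpha/\alpha\to\infty .$$
Their main theorem is the case $a_\alpha=\alpha^2/4$. The proof is by contradiction and gives no rate. The second order analogue, also in the conformally flat case, is due to Druet, Hebey and Vaugon [DHV].

On a general manifold, the best lower bound I know of is that, for large $\alpha$, $E_m((\Delta+\alpha)^k)$ is at least the energy of **one** Euclidean bubble. This follows from the sharp Sobolev inequalities of Hebey–Vaugon [HV1] for $k=1$, Hebey [H] for $k=2$, and Carletti [C] and Zeitler [Z] for all $k$. Compactness theorems that allow many bubbles, such as [D], [HRW] and, on Euclidean domains, [CP], concern bounded coefficients and a fixed energy bound.

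### New results

Throughout, $c$ and $C$ denote positive constants depending only on $(M,g)$ and $k$.

**Theorem 1.** *Let $n\ge5$. For all $\alpha,a>0$, every nonzero solution of*
$$\Delta^2u+\alpha\Delta u+au=|u|^{8/(n-4)}u$$
*satisfies*
$$E(u)\ge c\,\min\{\sqrt\alpha,\ a^{n/4}\}.$$

In particular $E_m((\Delta+\alpha/2)^2)\ge c\sqrt\alpha$ for $\alpha\ge1$. The positive constant solution has energy $a^{n/4}\operatorname{vol}(M)$. Hence on every closed manifold, as $\alpha\to\infty$,
$$E_m(\Delta^2+\alpha\Delta+a_\alpha)\to\infty\quad\text{if and only if}\quad a_\alpha\to\infty .$$
Thus Theorem 1 removes conformal flatness, positivity and (A1) from [FHR]. It replaces (A2) by a necessary and sufficient condition, and it gives a rate.

**Theorem 2.** *Let $k\ge1$ and $n>2k$. Suppose that $\beta\ge1$ and $a_{j-1}\ge\beta a_j$ for $1\le j\le k$. Then every nonzero solution of (1.1) satisfies $E(u)\ge c\sqrt\beta$. In particular, if $P=(\Delta+\alpha)^k$ and $\alpha\ge k$, then $E(u)\ge c\sqrt\alpha$.*

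These rates cannot be improved.

**Theorem 3.** *Suppose that a compact group of isometries of $M$ has only orbits of positive dimension, and has an orbit of dimension one. Then*
$$c\sqrt\alpha\le E_m\big((\Delta+\alpha)^k\big)\le C\sqrt\alpha\qquad(\alpha\ge k).$$
*If $k=2$, then for all $\alpha>0$ and $0<a\le\alpha^2/4$,*
$$c\min\{\sqrt\alpha,a^{n/4}\}\le E_m(\Delta^2+\alpha\Delta+a)\le C\min\{\sqrt\alpha,a^{n/4}\}.$$

Theorem 3 applies to round spheres, with the group $SO(2)\times SO(n-1)$, to flat tori, and to all products $S^1\times M'$. I do not know whether its upper bounds hold without symmetry.

### Method

We use no blow-up analysis and no classification of bubbles. We select $N\approx E(u)$ points away from which the nonlinearity is a small perturbation. Conformal flatness is used in [FHR] to obtain a Pohozaev identity. We replace it by a global vector field that is an approximate dilation near all $N$ points at once, however they cluster. Its error is at most $CN^2/\sum_i|x-x_i|^{-2}$ (Proposition 6). This weight satisfies a Hardy inequality whose constant does not depend on the points (Lemma 4). For $(\Delta+\alpha)^k$, the Pohozaev identity then gives $\alpha\le CN^2$.

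The construction combines three classical devices: transport of jets for the Killing equation, Whitney's gluing, and Lipschitz maps with prescribed derivative on a small set (compare [A]).

## 2. Weights

Write $Q_j(v,\phi)=\int\phi\,\Delta^jv$, extended by continuity to $H^j\times H^j$, and $Q_j(v)=Q_j(v,v)$. The quantity $Q_j(v)+Q_0(v)$ is comparable to $\|v\|_{H^j}^2$. A nonzero solution satisfies $\sum a_jQ_j(u)=E(u)$, so Sobolev's inequality gives
$$E(u)\ge c\min\{1,a_0\}^{n/2k}.\tag{2.1}$$

By Nash's theorem, fix an isometric embedding $M\subset\mathbb R^{d-1}\times\{0\}\subset\mathbb R^d$. All balls are open Euclidean balls of $\mathbb R^d$. We have $\operatorname{vol}(M\cap B(y,r))\le Cr^n$.

A *configuration* is a list of $N\ge1$ points
$$x_i=y_i+\tau e_d,\qquad y_i\in M,\quad 0<\tau\le1,$$
with repetitions allowed. The shift by $\tau$ only serves to make the weights smooth on $M$. Define
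$$r_i(x)=|x-x_i|,\quad \rho=\min_i r_i,\quad U_s=\sum_i r_i^{-s},\quad U=U_2,\quad w_\lambda=\frac{\lambda^2}{\lambda^2+U}\quad(\lambda>0).$$
**No constant below depends on $N$, on the configuration, or on $\lambda$.** Constants $C_m$ may also depend on an order of differentiation $m$.

On $M$ we have $r_i\le C$. Hence $|\nabla^mU|\le C_mU_{m+2}\le C_m\rho^{-m}U$. Also $|\nabla U|^2\le4U_3^2\le4UU_4$. It follows that
$$|\nabla^mw_\lambda|\le C_mw_\lambda\rho^{-m},\qquad
|\nabla w_\lambda|^2\le\frac{4\lambda^4UU_4}{(\lambda^2+U)^4},\qquad
|\Delta w_\lambda|\le\frac{C\lambda^2U_4}{(\lambda^2+U)^2}.\tag{2.2}$$

**A Whitney cover.** Choose a maximal disjoint family of balls $B(z_\nu,\rho(z_\nu)/40)$ with $z_\nu\in M$. It is finite because $\rho\ge\tau$ on $M$. Since $\rho$ is 1-Lipschitz, the balls $B(z_\nu,\rho(z_\nu)/8)$ cover $M$, and the balls
$$B_\nu=B(z_\nu,\rho(z_\nu)/4)$$
have overlap at most $C$. So there is a smooth partition of unity $(\theta_\nu)$ on $M$ with $\operatorname{supp}\theta_\nu\subset B_\nu$ and $|\nabla^m\theta_\nu|\le C_m\rho^{-m}$.

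On the doubled ball $2B_\nu$ we have $\frac12\le r_i/r_i(z_\nu)\le\frac32$. Thus $\rho$, $U$ and $w_\lambda$ are comparable there to their values at $z_\nu$.

**Lemma 4 (uniform Hardy inequality).** *For integers $0\le s\le k-1$ and $v\in H^s(M)$,*
$$\int\frac{U_{2s+2}}{U}\,v^2\le C\|v\|_{H^s}^2 .$$

*Proof.* The case $s=0$ is trivial. For $s\ge1$ we use Schur's test. Put $\mathcal IF(x)=\int_M|x-y|^{s-n}F(y)\,dy$. We claim that
$$\mathcal I(r_i^{-b-s})\le Cr_i^{-b}\quad\text{on }M,\qquad\text{for } b\in\{2,s+2\}.$$
Note that $b+s\le2k<n$. Let $r=r_i(x)$, and split the integral into three regions.

- If $|x-y|\le r/2$, then $r_i(y)\ge r/2$. The contribution is at most $Cr^sr^{-b-s}$.
- If $r/2<|x-y|\le2r$, then $|y-y_i|\le r_i(y)\le3r$. The contribution is at most $Cr^{s-n}r^{n-b-s}$.
- If $|x-y|>2r$, then $r_i(y)\ge|x-y|/2$. The contribution is at most $C\int_{|x-y|>2r}|x-y|^{-n-b}dy\le Cr^{-b}$.

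This proves the claim. Summing over $i$ gives
$$\mathcal IU_{s+2}\le CU,\qquad \mathcal IU_{2s+2}\le CU_{s+2}.$$

Sobolev's representation formula in finitely many charts gives $|v|\le C\,\mathcal IF$, where $F=\sum_{l\le s}|\nabla^lv|$. By Cauchy–Schwarz,
$$v^2\le C\,\mathcal I(U_{s+2})\,\mathcal I(F^2/U_{s+2})\le CU\,\mathcal I(F^2/U_{s+2}).$$
Since $\mathcal I$ is symmetric,
$$\int\frac{U_{2s+2}}Uv^2\le C\int\frac{F^2}{U_{s+2}}\,\mathcal IU_{2s+2}\le C\int F^2.\qquad\square$$

For $0\le j\le k$ define
$$\mathcal N_j^\lambda(v)=\sum_{l=0}^j\int w_\lambda\,\rho^{2l-2j}|\nabla^lv|^2 .$$

**Lemma 5.** *For $1\le j\le k$ and $v\in H^j(M)$,*
$$Q_j(v,w_\lambda v)\ge\tfrac12\mathcal N_j^\lambda(v)-C\lambda^2\|v\|_{H^{j-1}}^2 .$$

*Proof.* We may take $v$ smooth. Let $A_l$ be the $l$-th term of $\mathcal N=\mathcal N_j^\lambda(v)$. The Lipschitz weight $\omega=w_\lambda\rho^{2l-2j}$ satisfies $|\nabla\omega|\le C\omega/\rho$. For $0<l<j$, integration by parts gives
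$$A_l\le C\int\omega|\nabla^{l-1}v|\big(|\nabla^{l+1}v|+\rho^{-1}|\nabla^lv|\big)\le CA_{l-1}^{1/2}\mathcal N^{1/2}.$$
Hence $A_l\le CA_0^{2^{-l}}\mathcal N^{1-2^{-l}}$ for $l<j$.

The form $Q_j(v,\phi)$ equals $\int\langle\nabla^jv,\nabla^j\phi\rangle$ plus terms with fixed smooth coefficients that are bilinear in $\nabla^lv$ and $\nabla^{l'}\phi$, where $l,l'\le j$ and $l+l'<2j$. Leibniz's rule, (2.2) and Young's inequality therefore give
$$Q_j(v,w_\lambda v)\ge\mathcal N-C\mathcal N^{1/2}\sum_{l<j}A_l^{1/2}\ge\tfrac12\mathcal N-CA_0 .$$
Finally $w_\lambda\rho^{-2j}\le\lambda^2U_{2j}/U$, so $A_0\le C\lambda^2\|v\|^2_{H^{j-1}}$ by Lemma 4. $\square$

## 3. An approximate dilation at many points

**Proposition 6.** *For every configuration of $N$ points there is a smooth vector field $X$ on $M$ such that $h=\frac12\mathcal L_Xg-g$ satisfies*
$$|\nabla^mh|\le C_m\,w_N\,\rho^{-m}\qquad\text{for all }m\ge0.$$

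*Proof.* Write $w=w_N$. Let $Y$ be a vector field on $\mathbb R^d$ and $Y^\top$ its tangential part along $M$. Then
$$\tfrac12\mathcal L_{Y^\top}g=(\operatorname{sym}\partial Y)|_{TM}+\langle Y,\mathrm{II}\rangle,$$
where $\mathrm{II}$ is the second fundamental form. Extend $\mathrm{II}$, once and for all, to a smooth compactly supported field $\Gamma$ of linear maps from $\mathbb R^d$ to symmetric $d\times d$ matrices. Put
$$\mathcal KY=\operatorname{sym}\partial Y+\Gamma Y .$$
Then $\frac12\mathcal L_{Y^\top}g-g=(\mathcal KY-I)|_{TM}$, where $I$ is the identity matrix.

Let $\mathcal P$ be the space of polynomial vector fields of degree at most two, with a fixed norm. Call $Y\in\mathcal P$ *adapted at $p$* if $\mathcal KY-I$ and its first derivatives vanish at $p$.

**Step 1: moving the base point.** Let $H$ be a smooth field of symmetric matrices and let $p\in\mathbb R^d$. Put
$$T_{abc}=\partial_cH_{ab}(p)-\big(\Gamma(p)[H(p)e_c]\big)_{ab}.$$
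With $\xi=x-p$, define $\mathcal R_pH\in\mathcal P$ by
$$(\mathcal R_pH)_a(x)=\sum_bH_{ab}(p)\xi_b+\frac12\sum_{b,c}(T_{abc}+T_{acb}-T_{bca})\xi_b\xi_c .$$
Since $T_{abc}=T_{bac}$, differentiation shows that $\mathcal K\mathcal R_pH$ and $H$ have the same value and the same first derivatives at $p$. In particular $\mathcal R_pI$ is adapted at $p$.

Let $\mathcal T_pH$ denote $H$ minus its first order Taylor polynomial at $p$. Define a linear map $F(p,p'):\mathcal P\to\mathcal P$, depending smoothly on $(p,p')$, by
$$F(p,p')Y=-\mathcal R_{p'}(\mathcal T_p\mathcal KY).$$
If $Y$ is adapted at $p$, then $\mathcal T_p\mathcal KY=\mathcal KY-I$. Hence $Y+F(p,p')Y$ is adapted at $p'$.

Let $p,p',x$ range over a fixed bounded set, and put $\delta=|p-x|+|p'-x|$. For every $Y\in\mathcal P$, the value of $\mathcal T_p\mathcal KY$ at $p'$ is $O(|p-p'|^2\|Y\|)$, and its gradient there is $O(|p-p'|\,\|Y\|)$. Therefore
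$$\|F(p,p')\|\le C|p-p'|,\qquad |(F(p,p')Y)(x)|\le C\delta^3\|Y\|.\tag{3.1}$$
The smooth function $(p,p',x)\mapsto(F(p,p')Y)(x)$ thus vanishes on the diagonal $p=p'=x$, together with its derivatives of order at most two. By Taylor's formula,
$$|\partial_{(p,p',x)}(F(p,p')Y)(x)|\le C\delta^2\|Y\|.\tag{3.2}$$

**Step 2: collapsing the clusters.** For $j\ge0$ let $\Omega_j=\{x\in\mathbb R^d:U(x)>4^jN^2\}$, with the convention $1/0=\infty$. We construct 1-Lipschitz maps $\pi_j:\mathbb R^d\to\mathbb R^d$ such that
$$|\pi_j(x)-x|\le C2^{-j},\qquad \pi_j\text{ is locally constant on }\Omega_j.\tag{3.3}$$

For each coordinate $b$, consider the open set
$$O_{j,b}=\Big\{t\in\mathbb R:\ \sum_i(t-x_i^b)^{-2}>s^{-2}\Big\},\qquad s=2^{-j}/N.$$
The intervals $(x_i^b-s,x_i^b+s)$ have total length $2Ns$. Outside their union, the sum has integral at most $2N/s$. By Chebyshev's inequality,
$$|O_{j,b}|\le4Ns=4\cdot2^{-j}.$$
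Define
$$\pi_j(x)^b=x^b-\big|O_{j,b}\cap(-\infty,x^b)\big| .$$
This map is 1-Lipschitz. If $x\in\Omega_j$, then $x^b\in O_{j,b}$ for every $b$. This proves (3.3).

**Step 3: a Lipschitz field.** Fix a ball $\mathbb B$, depending only on $M$, that contains all the balls $2B_\nu$. For $y\in\mathbb B$ define elements of $\mathcal P$ by
$$Y_0^y=\mathcal R_{\pi_0(y)}I,\qquad Y_j^y=Y_{j-1}^y+F(\pi_{j-1}(y),\pi_j(y))\,Y_{j-1}^y .$$
By Step 1, $Y_j^y$ is adapted at $\pi_j(y)$. By (3.1) and (3.3), $\|Y_j^y\|\le(1+C2^{-j})\|Y_{j-1}^y\|$. Hence $\|Y_j^y\|\le C$.

Let $\ell_j$ be the Lipschitz constant of the map $y\mapsto Y_j^y\in\mathcal P$. Then $\ell_0\le C$ and $\ell_j\le(1+C2^{-j})\ell_{j-1}+C$. Hence $\ell_j\le C(j+1)$.

For $j\ge1$ put $f_j(y)=Y_j^y(y)-Y_{j-1}^y(y)$. By (3.1)–(3.3) and the chain rule, applied almost everywhere on the convex set $\mathbb B$,
$$\sup|f_j|\le C8^{-j},\qquad\operatorname{Lip}f_j\le C4^{-j}+C8^{-j}\ell_{j-1}\le C4^{-j}.$$
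So $\zeta(y)=\lim_jY_j^y(y)$ exists, and $\sup|\zeta|+\operatorname{Lip}\zeta\le C$. Moreover, for each $J\ge0$,
$$\zeta(y)=Y_J^y(y)+\eta_J(y),\qquad\sup|\eta_J|+\operatorname{Lip}\eta_J\le C4^{-J}.\tag{3.4}$$

**Step 4: local polynomial models.** We claim that for each $\nu$ there is $W_\nu\in\mathcal P$ such that, on $2B_\nu$,
$$|W_\nu-\zeta|\le Cw\rho,\qquad|\partial^m(\mathcal KW_\nu-I)|\le C_mw\rho^{-m}.\tag{3.5}$$
Write $z=z_\nu$. If $U(z)\le4N^2$, then $w\ge c$ on $2B_\nu$, and the constant field $W_\nu=\zeta(z)$ satisfies (3.5).

Otherwise choose $J\ge0$ with $4^{J+1}N^2<U(z)\le4^{J+2}N^2$. On $2B_\nu$ we have $U\ge\frac49U(z)$, so $2B_\nu\subset\Omega_j$ for all $j\le J$. On this ball we also have
$$w\ge c4^{-J},\qquad\rho\le2^{-J},$$
the second because $N\rho^{-2}\ge U>4^JN^2$.

By (3.3), the maps $\pi_0,\dots,\pi_J$ are constant on $2B_\nu$. Hence $Y_J^y=Y_J^z$ for all $y\in2B_\nu$. Put $W_\nu=Y_J^z+\eta_J(z)$. The first bound in (3.5) follows from (3.4).

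The field $Y_J^z$ is bounded in $\mathcal P$ and adapted at $\pi_J(z)$. That point lies within $C2^{-J}$ of every point of $2B_\nu$. So on $2B_\nu$,
$$|\partial^m(\mathcal KY_J^z-I)|\le C_m2^{-J\max\{2-m,0\}}\le C_m4^{-J}\rho^{-m}.$$
The remaining term $\Gamma\eta_J(z)$ is $O(4^{-J})$ together with each of its derivatives. This proves (3.5).

**Step 5: gluing.** Put $X=\sum_\nu\theta_\nu W_\nu^\top$. Since $\sum d\theta_\nu=0$, on $M\cap B_\mu$ we have
$$h=\sum_\nu\theta_\nu(\mathcal KW_\nu-I)|_{TM}+\sum_\nu\operatorname{sym}\big(d\theta_\nu\otimes(W_\nu-W_\mu)^\top\big).$$
Let $x\in M\cap B_\nu\cap B_\mu$. The ball $B(x,\rho(x)/5)$ lies in $2B_\nu\cap2B_\mu$. By (3.5), the quadratic polynomial $W_\nu-W_\mu$ is bounded on this ball by $Cw(x)\rho(x)$. By scaling,
$$|\partial^m(W_\nu-W_\mu)(x)|\le Cw(x)\rho(x)^{1-m}.$$
The proposition follows from this bound, (3.5), Leibniz's rule and the bounded overlap of the $B_\nu$. $\square$

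## 4. The choice of points and the Pohozaev inequality

**Lemma 7.** *There is $\varepsilon\in(0,1]$, depending only on $(M,g)$ and $k$, with the following property. For every nonzero $u\in L^q(M)$ there is a configuration of $N=\lceil E(u)/\varepsilon\rceil$ points such that*
$$\int w_\lambda|u|^{q-2}v^2\le\tfrac18\mathcal N_k^\lambda(v)\qquad\text{for all }\lambda>0,\ v\in H^k(M).\tag{4.1}$$

*Proof.* Call a ball $B$ centred on $M$ *heavy* if $\int_{M\cap B}|u|^q>\varepsilon$. By absolute continuity of the integral, there is $\tau\in(0,1]$ smaller than the radius of every heavy ball.

Select heavy balls $B(y_i,s_i)$ successively. At each step, among the heavy balls disjoint from those already selected, take one whose radius is at most twice the infimum of the available radii. The process stops after fewer than $E(u)/\varepsilon$ steps. Add arbitrary points of $M$ to obtain exactly $N$ points $y_i$, and put $x_i=y_i+\tau e_d$.

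Every heavy ball $B(y,r)$ meets a selected ball. If $B(y_i,s_i)$ is the first one that it meets, then $s_i\le2r$. Hence $\rho(y)<3r+\tau\le4r$. It follows that no Whitney ball $B_\nu$ is heavy.

We have $\sum\theta_\nu^2\ge c$ and $(q-2)/q=2k/n$. The inequalities of Hölder and Sobolev give
$$\begin{aligned}
\int w_\lambda|u|^{q-2}v^2&\le C\sum_\nu w_\lambda(z_\nu)\int|u|^{q-2}(\theta_\nu v)^2\\
&\le C\varepsilon^{2k/n}\sum_\nu w_\lambda(z_\nu)\|\theta_\nu v\|_{H^k}^2\le C\varepsilon^{2k/n}\mathcal N_k^\lambda(v).
\end{aligned}$$
The last constant does not depend on $\varepsilon$. Choose $\varepsilon$ so that $C\varepsilon^{2k/n}\le1/8$. $\square$

Until the end of Section 6, $u$ is a nonzero solution of (1.1), and the configuration is given by Lemma 7. If $a_0\ge1$, then (2.1) gives
$$E(u)\le N\le CE(u).\tag{4.2}$$
Define the lower order energy
$$L=\sum_{j=0}^{k-1}a_jQ_j(u)>0.$$

**Lemma 8.** *We have*
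$$L\le C\sum_{j=0}^ka_j\,\mathcal N_j^N(u).$$
*If $k\ge2$, the term $\mathcal N_1^N(u)$ may be replaced by $\int w_N|\nabla u|^2$.*

*Proof.* Let $X$ and $h$ be as in Proposition 6, so that $\operatorname{div}X=n+\operatorname{tr}h$. Consider the first order operators
$$S=X+\tfrac12\operatorname{div}X,\qquad Z=X+\tfrac{n-2k}2=S-k-\tfrac12\operatorname{tr}h .$$
Define $R_j(v)$ by
$$Q_j(v,Zv)=(j-k)Q_j(v)+R_j(v).$$
We estimate $R_j(v)$ for smooth $v$. The estimates extend to $u\in C^{2k}\subset H^{k+1}$ by density.

Integration by parts gives
$$Q_1(v,Xv)=\int(g+h)(\nabla v,\nabla v)-\tfrac12\int(\operatorname{div}X)|\nabla v|^2.\tag{4.3}$$
Hence $R_1(v)=\int h(\nabla v,\nabla v)-\frac12\int(\operatorname{tr}h)|\nabla v|^2$, and
$$|R_1(v)|\le C\int w_N|\nabla v|^2.\tag{4.4}$$

The operator $S$ is skew-symmetric. So $[\Delta^j,S]$ is symmetric, and $2Q_j(v,Sv)=\int v\,[\Delta^j,S]v$. For $j=1$, (4.3) and polarization give
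$$[\Delta,S]=2\Delta+\mathcal E,\qquad\mathcal Ev=-2\operatorname{div}(h\nabla v)+\tfrac12(\Delta\operatorname{tr}h)v .$$
Therefore, for $0\le j\le k$,
$$R_j(v)=\frac12\sum_{i=0}^{j-1}\int v\,\Delta^i\mathcal E\Delta^{j-1-i}v-\frac12\int(\operatorname{tr}h)\,v\,\Delta^jv .$$

Integrate by parts until each factor $v$ carries at most $j$ derivatives. Then $R_j(v)$ is a sum of integrals, with fixed smooth coefficients, of contractions of
$$\nabla^mh\otimes\nabla^lv\otimes\nabla^{l'}v,\qquad l,l'\le j,\quad m+l+l'\le2j.$$
Since $\rho\le C$, Proposition 6 gives $|\nabla^mh|\le Cw_N\rho^{l-j}\rho^{l'-j}$. Thus
$$|R_j(v)|\le C\mathcal N_j^N(v).\tag{4.5}$$

Now test (1.1) with $Zu$. Since $(n-2k)/2=n/q$, we have $\int|u|^{q-2}u\,Zu=-\frac1q\int(\operatorname{tr}h)|u|^q$. Hence
$$\sum_{j<k}(k-j)a_jQ_j(u)=\sum_{j=0}^ka_jR_j(u)+\frac1q\int(\operatorname{tr}h)|u|^q .$$
By (4.1), the last term is at most $C\mathcal N_k^N(u)$. The lemma follows from (4.4) and (4.5). $\square$

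## 5. Proof of Theorem 2

Test (1.1) with $w_Nu$. By (4.1),
$$\sum_{j=0}^ka_jQ_j(u,w_Nu)=\int w_N|u|^q\le\tfrac18\mathcal N_k^N(u).$$
We have $Q_0(u,w_Nu)=\mathcal N_0^N(u)$. Applying Lemma 5 to the other terms gives
$$\sum_{j=0}^ka_j\mathcal N_j^N(u)\le CN^2\sum_{j=1}^ka_j\|u\|_{H^{j-1}}^2 .$$
By hypothesis $a_j\le a_{j-1}/\beta$, and so $1\le a_j\le a_0$ for all $j$. Lemma 8 now yields
$$L\le\frac{CN^2}\beta\sum_{j=0}^{k-1}a_j\big(Q_j(u)+Q_0(u)\big)\le\frac{CN^2}\beta L .$$
Thus $N\ge c\sqrt\beta$, and (4.2) gives $E(u)\ge c\sqrt\beta$.

For $(\Delta+\alpha)^k$ we have $a_{j-1}/a_j=\alpha j/(k-j+1)\ge\alpha/k$, so we may take $\beta=\alpha/k$. $\square$

## 6. Proof of Theorem 1

Here $k=2$ and $L=\int(\alpha|\nabla u|^2+au^2)$. If $a\le1$, the theorem follows from (2.1). Let $a\ge1$, and put
$$\sigma=\max\{N^2/\alpha,\ N^{4/n}/a\}.$$
By (4.2), it suffices to prove $\sigma\ge c$. We may assume $\sigma\le1$, so that $\alpha\ge N^2\ge1$.

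Let $\bar u$ be the mean of $u$ and let $v=u-\bar u$. By Poincaré's inequality, $\|v\|_{H^1}^2\le CL/\alpha$. Define
$$J_\lambda=\mathcal N_2^\lambda(u)+\int w_\lambda\big(\alpha|\nabla u|^2+au^2\big),\qquad b_\lambda=\alpha\int\frac{\lambda^2U_4}{(\lambda^2+U)^2}\,v^2 .$$
The quantity $J_\lambda$ increases with $\lambda$, and Lemma 8 says that
$$L\le CJ_N.\tag{6.1}$$

For every $\lambda>0$ we have the pointwise bound $\sum_{i\in\mathbb Z}4^i\lambda^2U/(4^i\lambda^2+U)^2\le C$. So Lemma 4 with $s=1$ gives
$$\sum_{i\in\mathbb Z}b_{2^i\lambda}\le C\alpha\int\frac{U_4}Uv^2\le CL.\tag{6.2}$$
Also $\int\rho^{-4}\le Cr^{-4}+CNr^{n-4}$ for every $r>0$. Taking $r=N^{-1/n}$ gives
$$\int\rho^{-4}\le CN^{4/n}\le C\sigma a.\tag{6.3}$$

**Step 1: a weighted energy estimate.** Test the equation with $w_\lambda v$:
$$Q_2(v,w_\lambda v)+\alpha\int w_\lambda|\nabla u|^2+\frac\alpha2\int(\Delta w_\lambda)v^2+a\int w_\lambda uv=\int w_\lambda|u|^{q-2}uv .$$
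We use the inequalities $\frac12(u^2-\bar u^2)\le uv\le2v^2+\bar u^2$.

- By (4.1), the right side is at most $\frac14\mathcal N_2^\lambda(v)+\frac18\mathcal N_2^\lambda(\bar u)$.
- By (6.3), $\mathcal N_2^\lambda(\bar u)\le Ca\bar u^2$.
- By Lemma 5, the first term on the left is at least $\frac12\mathcal N_2^\lambda(v)-C\lambda^2L/\alpha$.
- By (2.2), the third term on the left is at least $-Cb_\lambda$.

Since $\mathcal N_2^\lambda(u)\le2\mathcal N_2^\lambda(v)+2\mathcal N_2^\lambda(\bar u)$, we obtain
$$J_\lambda\le C\Big(\frac{\lambda^2}\alpha L+b_\lambda+a\bar u^2\Big)\qquad\text{for all }\lambda>0.\tag{6.4}$$

**Step 2: the mean is small.** Let $w=w_{\sqrt\alpha}$. Clearly $a\bar u^2\le CL$. So (6.2) and (6.4) give $J_{\sqrt\alpha}\le CL$, and then (4.1) gives $\int w|u|^q\le CL$.

Testing the equation with $w$ yields
$$a\int u=\int w|u|^{q-2}u-\int\langle\nabla u,\nabla\Delta w\rangle-\alpha\int\langle\nabla u,\nabla w\rangle+a\int(1-w)u .$$
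By Cauchy–Schwarz,
$$a^2\bar u^2\le CL\Big(\int|u|^{q-2}+\frac1\alpha\int|\nabla\Delta w|^2+\alpha\int|\nabla w|^2+a\int(1-w)^2\Big).$$

We show that each of the four terms in parentheses is at most $C\sigma a$. Since $n>4$, the triangle inequality gives
$$\|U\|_{L^2}\le CN,\qquad\|U_4\|_{L^{2n/(n+4)}}\le CN.$$

1. By Hölder's inequality and (4.2), $\int|u|^{q-2}\le CE(u)^{4/n}\le C\sigma a$.
2. We have $w^2\le w\le\alpha\rho^2$. So (2.2) gives $\alpha^{-1}|\nabla\Delta w|^2\le C\rho^{-4}$, and (6.3) applies.
3. Put $\vartheta=1-4/n$. By (2.2), $\alpha|\nabla w|^2\le4\min\{1,U/\alpha\}U_4\le4(U/\alpha)^\vartheta U_4$. Hölder's inequality and $\alpha\ge N^2$ give
$$\alpha\int|\nabla w|^2\le4\alpha^{-\vartheta}\|U\|_{L^2}^\vartheta\|U_4\|_{L^{2n/(n+4)}}\le CN^{1-\vartheta}\le C\sigma a .$$
4. Since $0\le1-w\le U/\alpha$, we have $a\int(1-w)^2\le CaN^2/\alpha^2\le C\sigma a$.

Therefore
$$a\bar u^2\le C\sigma L.\tag{6.5}$$

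**Step 3: choosing the scale.** Let $m\ge1$ be an integer. By (6.2), there is $i\in\{0,\dots,m-1\}$ with $b_{2^iN}\le CL/m$. Combining (6.1), (6.4) and (6.5),
$$L\le CJ_N\le CJ_{2^iN}\le C'\Big(4^m\sigma+\frac1m\Big)L,$$
where $C'$ depends only on $(M,g)$. Fix $m=\lceil2C'\rceil$. Then $\sigma\ge4^{-m}/(2C')$, as required. $\square$

## 7. Proof of Theorem 3

The lower bounds are Theorems 1 and 2. The upper bounds follow from this claim.

*Claim. If $P=\prod_{i=1}^k(\Delta+\kappa_i)$ with $0<\kappa_i\le\gamma$ and $\gamma\ge1$, then (1.1) has a positive solution with energy at most $C\sqrt\gamma$.*

Indeed, for $\alpha\ge1$ the claim applies with $\gamma=\alpha$ to $(\Delta+\alpha)^k$, and also to $\Delta^2+\alpha\Delta+a$ when $0<a\le\alpha^2/4$. The constant solution gives the bound $Ca^{n/4}$. That bound suffices when $\alpha<1$, because then $a^{n/4}\le\sqrt\alpha$.

To prove the claim, let $G$ be the group, $H_G^k$ the space of invariant functions in $H^k(M)$, and $Q=\sum a_jQ_j$.

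**Compactness.** The embedding $H_G^k\subset L^q$ is compact. This effect of symmetry is well known [HV2], and we include a proof. Let $v_i\rightharpoonup0$ in $H_G^k$ with $\|v_i\|_{H^k}\le1$, and fix an integer $m$. All orbits are infinite, so each point has a neighbourhood with $m$ disjoint translates under $G$. The integral of $|v_i|^q$ over such a neighbourhood is at most $C/m$.

Choose finitely many smooth functions $\chi_l$, supported in such neighbourhoods, with $\sum\chi_l^2=1$. By the inequalities of Hölder and Sobolev and by Rellich's theorem,
$$\int|v_i|^q\le Cm^{-2k/n}\sum_l\|\chi_lv_i\|_{H^k}^2=Cm^{-2k/n}\big(\|\nabla^kv_i\|_2^2+o(1)\big).$$
Letting $i\to\infty$ and then $m\to\infty$ proves compactness.

**Existence.** Consequently
$$\mu=\inf_{0\ne v\in H_G^k}Q(v)/\|v\|_q^2>0$$
is attained. Normalize a minimizer $u$ by $\|u\|_q^{q-2}=\mu$. It satisfies (1.1) against invariant test functions, and hence, by averaging over $G$, against all test functions. Its energy is $\mu^{n/2k}$.

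**Positivity.** Let $v=P^{-1}(|u|^{q-1})\in H_G^k$. The maximum principle, applied to each factor of $P$, gives $v>0$ and $v\ge|u|$. On the other hand,
$$\mu\|v\|_q^2\le Q(v)=\int|u|^{q-1}v\le\mu\|u\|_q\|v\|_q .$$
So $v=|u|$, and $v$ is a positive solution with energy $\mu^{n/2k}$.

**The energy.** Let $O$ be a one-dimensional orbit. Put $t=t_0\gamma^{-1/2}$, where $t_0>0$ is small and fixed. Let $\phi=\chi(\operatorname{dist}_g(\cdot,O)/t)$, where $\chi$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Since $a_j\le C\gamma^{k-j}$,
$$Q(\phi)\le Ct^{n-1-2k},\qquad\|\phi\|_q^2\ge ct^{(n-1)(n-2k)/n}.$$
Thus $\mu\le Ct^{-2k/n}$, and $\mu^{n/2k}\le C/t\le C\sqrt\gamma$. $\square$
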